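\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\te}{\theta}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\bbN}{{\mathbb N}}
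\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}

\begin{document}

\begin{center}
{\Large\bfseries On random topological Markov chains\\[3pt]
with delayed big images and preimages}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
\textit{Abstract.} We determine the random topological Markov chains on which the relative Ruelle--Perron--Frobenius theorem holds, with uniform convergence, for every regular potential with bounded Ruelle operators. They are exactly the mixing chains with a delayed form of big images and preimages. No integrability over the base is needed, and the convergence is exponential in the H\"older case. If a mixing chain over a non-atomic base lacks this property, then even the existence statement of the theorem fails for a generic summable potential. We also characterise the chains on which boundedness of the operators can be dropped, and the systems with an invariant random Gibbs measure.

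\textit{Keywords:} Random countable Markov shift; Ruelle--Perron--Frobenius theorem; big images and preimages; Gibbs measure; products of random matrices.

AMS Subject Classification: 37D35, 37H99
\end{quote}

\section{Introduction}

The purpose of this note is to remove the integrability assumptions from the relative Ruelle--Perron--Frobenius theorem for random topological Markov chains with countably many states, and to find the exact topological hypothesis under which the resulting theorem holds. As applications, we characterise the existence of random Gibbs measures and decide for which patterns of positive entries a Perron--Frobenius theorem holds for infinite random matrices.

We first recall the deterministic theory. Sarig \cite{Sa99} identified positive recurrence as the condition on a potential which governs the Ruelle--Perron--Frobenius theorem. For mixing shifts and potentials with summable variations and finite pressure, a Gibbs measure exists precisely when the shift has big images and preimages (b.i.p.). Sufficiency is due to Mauldin and Urba\'nski \cite{MU01} and necessity to Sarig \cite{Sa03}. Cyr \cite{Cy} showed that, if the first variation is left unrestricted, the shifts without transient potentials are those with a finite uniform Rome, that is, a finite set of states met by every path of some fixed length.

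Random chains with finite alphabets are treated in \cite{BG,Ki}, and countable alphabets in \cite{DKS}. Our starting point is a theorem of Stadlbauer \cite[Theorem 4.8]{St10}. It derives a random eigenvalue, eigenfunction and conformal measure, and $L^1$-convergence of the iterated Ruelle operators $L_\om$, from a relative b.i.p.-property. It requires a locally H\"older potential for which the H\"older constant, the distortion constant, $\sup L_\om1$ and $\inf L_\om1$ all have integrable logarithms. Building on this theorem, Stadlbauer \cite{St17} obtained exponential convergence. Mayer and Urba\'nski \cite{MU15} treated a class of locally compact chains without big images, under assumptions on the potential which are uniform in $\om$. Moment conditions are known to be unnecessary for finite positive matrices (Evstigneev \cite{Ev}, see also \cite{EP}) and for positive kernels which satisfy a Doeblin minoration and a comparison condition on all iterates (Ligonni\`ere \cite{Li}). Ruelle operators do not satisfy such a minoration, since distinct points have disjoint sets of preimages.

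The big image property asks that, with positive probability, every path can be diverted into a fixed finite set of states at the next step. We only ask that every path can be so diverted at \emph{one of the next $N$ steps}, where the step may depend on the path. Together with its time reversal, this is the \emph{delayed b.i.p.-property}. If each path offers a way to the finite set and a way from it at the same step, we speak of the \emph{cut property}. A potential is called regular if its first variation is finite and it satisfies an almost sure version of Walters' condition \cite{Wa}. Our main result, Theorem \ref{theo:main}, says the following about mixing chains.
\begin{itemize}
\item The Ruelle--Perron--Frobenius theorem holds, with uniform convergence, for every regular potential with $\|L_\om1\|_\infty<\infty$ a.s.\ if and only if the chain has the delayed b.i.p.-property.
\item It holds for every regular potential whose iterates $L_\om^n1$ are merely finite, which is a necessary condition, if and only if the chain has the cut property.
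\item If the base is non-atomic and the relevant property fails, then a generic potential depending on one letter has no conformal measure with an invariant density.
\end{itemize}

The sufficiency part, Theorem \ref{theo:rpf}, contains the theorem of \cite{St10}. It needs none of the four integrability conditions, and it includes uniqueness and, for H\"older potentials, an exponential rate. The undelayed property also has an exact role: Theorem \ref{theo:gibbs}, a random version of \cite{Sa03}, uses it to characterise the existence of an invariant Gibbs measure.

In our setting the pressure need not exist, so the power series of \cite{DKS,St10} are unavailable. Instead, we show that a suitable iterate of the Ruelle operator is comparable to an operator of rank one. We then use Birkhoff's projective distance \cite{Bi} and a subtraction argument going back to Bowen \cite{Bo}. For the converse, we perturb a given potential so that paths are forced to spend a definite fraction of their time outside a given finite set, and apply Baire's theorem. The converse concerns classes of potentials. An individual potential may satisfy a Ruelle theorem on a chain without our properties, as in \cite{MU15}, and our counterexamples are not claimed to have finite pressure.

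\section{Preliminaries}

Throughout, $\te$ is an ergodic automorphism of a probability space $(\Om,\mathcal F,P)$. We are given nonempty alphabets $W_\om\subset\bbN$ and $0$--$1$ matrices $A_\om$ indexed by $W_\om\times W_{\te\om}$. Both are measurable in $\om$, and $A_\om$ has no zero row or column. A \emph{path} on $[m,n]$ is a sequence $(y_m,\dots,y_n)$ with $y_i\in W_{\te^i\om}$ and $A_{\te^i\om}(y_i,y_{i+1})=1$. We say that it \emph{joins} $y_m$ to $y_n$, and we allow $m=n$.

The paths on $[0,n-1]$ form the set $\cW^n_\om$ of words of length $n$, and the paths on $[0,\infty)$ form $X_\om$. The cylinder of a word $w$ is $[w]$, and the empty word has cylinder $X_\om$. For a set $F$ of letters, $[F]=\{x:x_0\in F\}$. The shifts $T_\om:X_\om\to X_{\te\om}$ define a skew product $T$ on $X=\{(\om,x):x\in X_\om\}$. We always assume that $(X,T)$ is \emph{topologically mixing}: there are finite random variables $N_{ab}$ such that $a\in W_\om$ is joined to $b\in W_{\te^n\om}$ whenever $n\ge N_{ab}(\om)$.

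A \emph{potential} is a measurable function $\phi=(\phi^\om):X\to\bbR$. Its Birkhoff sums are denoted by $\phi_n^\om$, and
\[
L^n_\om f(x)=\sum_{y\in X_\om,\ T^n_\om y=x}e^{\phi^\om_n(y)}f(y),\qquad L_\om=L^1_\om .
\]
When $\om$ is fixed, we replace the index $\te^n\om$ by the time $n$. Thus we write $W_n$, $X_n$, $\mu_n$ and so on, and $L_{m,n}=L^{n-m}_{\te^m\om}$.

Let $V_k(f)$ be the supremum of $|f(x)-f(y)|$ over all $x,y$ with the same first $k$ letters, and set
\[
D_k(\om)=\sup_{n\ge1}V_{n+k}\big(\phi_n^{\te^{-n}\om}\big),\qquad k\ge0 .
\]
We use the following conditions, each of which is required for a.e.\ $\om$.
\begin{itemize}
\item[(W)] $D_1(\om)<\infty$, and $D_k(\om)\to0$ as $k\to\infty$.
\item[(H)] $D_k(\om)\le b(\om)r(\om)^k$ for all $k\geq 1$, with random variables $b<\infty$ and $0<r<1$.
\item[(Fin)] $L^n_\om1(x)<\infty$ for all $n$ and $x$.
\item[(B)] $\|L_\om1\|_\infty<\infty$.
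\end{itemize}
Clearly (H) implies (W), and (B) implies (Fin). We call $\phi$ \emph{regular} if (W) holds and $V_1(\phi^\om)<\infty$ a.s. Note that
\begin{equation}\label{eq:D0}
D_0(\te\om)\le D_1(\om)+V_1(\phi^\om).
\end{equation}
Under (W), $\phi^\om$ is continuous. The suprema and infima over fibres below can therefore be taken along countably many measurable sections, and are measurable in $\om$.

For $f\ge0$ and $k\ge1$, let $v_k(f)$ be the infimum of all $v\ge0$ such that $f(x)\le e^vf(y)$ whenever $x,y$ have the same first $k$ letters. Such points are preceded by the same words, so
\begin{equation}\label{eq:LY}
v_k(L_{m,n}f)\le D_k(\te^n\om)+v_{k+n-m}(f).
\end{equation}
For strictly positive $f,g$, the projective distance is $d(f,g)=\log\sup(f/g)-\log\inf(f/g)$. We set $d(f,g)=\infty$ if $f$ or $g$ has a zero. If $f$ and $g$ have the same finite integral for some probability measure, then $\|\log(f/g)\|_\infty\le d(f,g)$.

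An \emph{eigentriple} $(\la,h,\mu)$ consists of a random variable $\la>0$, a measurable function $h\ge0$ on $X$ and a measurable family of probability measures $\mu_\om$ on $X_\om$ such that, a.s.,
\[
L_\om^*\mu_{\te\om}=\la(\om)\mu_\om,\qquad L_\om h^\om=\la(\om)h^{\te\om}\quad\mu_{\te\om}\text{-a.e.},\qquad\int h^\om d\mu_\om=1 .
\]
We then write $\La_n(\om)=\la(\om)\cdots\la(\te^{n-1}\om)$. The measures $\nu_\om=h^\om\mu_\om$ are invariant, that is, $\nu_\om\circ T_\om^{-1}=\nu_{\te\om}$. We say that $\phi$ satisfies \emph{(RPF)} if it has an eigentriple such that, a.s., $h^\om>0$, $\mu_\om$ is positive on cylinders, and
\[
\lim_{n\to\infty}\ \sup_{w\in\cW^m_\om}\left\|\frac{L^n_\om1_{[w]}}{\La_n(\om)\,\mu_\om[w]\,h^{\te^n\om}}-1\right\|_\infty=0\qquad\text{for every }m .
\]
This forces $L^n_\om1_{[a]}>0$ for large $n$, so mixing is necessary for (RPF). Under (W), condition (Fin) is necessary as well, because $L^n_\om1$ is integrable and varies by a bounded factor on each cylinder.

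\section{Ruelle operators and delayed big images and preimages}

Let $F\subset\bbN$ be finite, and let $y$ be a path defined at the times $i-1$ and $i$. We call $i$
\begin{itemize}
\item an \emph{$F$-exit time} of $y$ if $y_{i-1}$ can be followed by a letter of $F\cap W_i$,
\item an \emph{$F$-entrance time} of $y$ if $y_i$ can be preceded by a letter of $F\cap W_{i-1}$,
\item an \emph{$F$-cut time} of $y$ if it is both.
\end{itemize}
A \emph{window} is a triple $(F,N,\Om')$ with $F$ finite, $N\ge1$ and $P(\Om')>0$. It is an \emph{exit window} if, for $\om\in\Om'$, every path on $[0,N]$ has an $F$-exit time in $[1,N]$. Entrance windows and cut windows are defined in the same way. The chain has the \emph{delayed b.i.p.-property} if it has an exit window and an entrance window. It has the \emph{cut property} if it has a cut window. The b.i.p.-property of \cite{St10} is the delayed one with $N=1$ in both windows.

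\begin{example}\label{ex}
The following matrices do not depend on $\om$. In (b)--(d) the letters are $o$ and $k,k'$ for $k\in\bbN$.
\begin{itemize}
\item[(a)] The renewal shift, with transitions $k\to1$ and $k\to k+1$, has big images but no entrance window.
\item[(b)] The transitions $o\to o$ and $o\to k\to k'\to o$ give the cut window $(\{o\},3,\Om)$, but neither big images nor big preimages.
\item[(c)] For the transitions $o\to o$ and $o\leftrightarrow k\leftrightarrow k'$, the triple $(\{o\},2,\Om)$ is an exit window and an entrance window. The paths $k,k',k,k',\dots$ show that there is no cut window.
\item[(d)] If the loops $k'\to k'$ are added to (c), there is no exit window, although all entries of $A^4$ are positive.
\end{itemize}
\end{example}

For sufficiency, the first variation only matters inside the windows. We say that $\phi$ is \emph{adapted} to $(F,N,\Om')$ if $V_1(\phi^{\te^i\om})<\infty$ for $0\le i<N$ and a.e.\ $\om\in\Om'$. A regular potential is adapted to every window. We consider two sets of hypotheses.
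\begin{itemize}
\item[(I)] $\phi$ satisfies (W) and (B), and is adapted to an exit window and to an entrance window.
\item[(II)] $\phi$ satisfies (W) and (Fin), and is adapted to a cut window.
\end{itemize}

\begin{proposition}\label{prop:rank}
Assume (I) or (II). Then there are $M\ge1$, $\Delta_0<\infty$ and a set $G_0$ of positive measure such that
\[
d\big(L^M_\om1_{[a]},L^M_\om1\big)\le\Delta_0\qquad\text{for all }\om\in G_0,\ a\in W_\om .
\]
\end{proposition}

\begin{proof}
Let $(F,N,\Om')$ be the exit window and $(F,N',\Om'')$ the entrance window, where we have replaced the two finite sets by their union. In case (II), both are the cut window. By mixing and ergodicity, for a.e.\ $\om\in\Om'$ there is $t>N$ with $\te^t\om\in\Om''$ and the following property: with $M=t+N'$, each letter of $F\cap W_i$ is joined to each letter of $F\cap W_{j-1}$ whenever $1\le i\le N$ and $t<j\le M$. Fix such $\om$ and $t$, and let $i,j$ range over these values. By \eqref{eq:D0}, $D_0$ is finite at all these times. Below, $c$ and $C$ denote positive finite constants which may depend on $\om$, but not on $a$ or on the point $x\in X_M$.

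Choose points $\xi_{n,b}\in[b]\subset X_n$. Let $Y_j\subset X_j$ consist of the points which can be preceded by a letter of $F$. Define
\[
U(a)=\sum_i\sum_{b\in F\cap W_i}L_{0,i}1_{[a]}(\xi_{i,b}),\qquad V(x)=\sum_jL_{j,M}1_{Y_j}(x).
\]
Both are finite by (Fin). They are positive because every path on $[0,M]$ has an exit time $i$ and an entrance time $j$. We claim that
\begin{equation}\label{eq:rank}
c\,U(a)V(x)\le L_{0,M}1_{[a]}(x)\le C\,U(a)V(x).
\end{equation}

For the lower bound, \eqref{eq:LY} gives $L_{0,i}1_{[a]}\ge c\,L_{0,i}1_{[a]}(\xi_{i,b})1_{[b]}$ for $b\in F\cap W_i$. Join $b$ to each letter of $F\cap W_{j-1}$ by one path. The Birkhoff sum from time $i$ to time $j$ is bounded on the cylinders of these finitely many paths, because $D_0(\te^j\om)<\infty$. Hence $L_{i,j}1_{[b]}\ge c1_{Y_j}$. Apply $L_{j,M}$ and average over the finitely many triples $(i,b,j)$.

For the upper bound, we use the following observation. Suppose that $u\ge0$ is a function on $X_m$ which depends only on the letters at the times $m,\dots,n-1$ and vanishes unless $n$ is an exit time. Each word contributing to $L_{m,n}u$ can then be followed by some $b\in F$, so
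\begin{equation}\label{eq:exit}
\|L_{m,n}u\|_\infty\le e^{D_0(\te^n\om)}\sum_{b\in F\cap W_n}L_{m,n}u(\xi_{n,b}).
\end{equation}
Let $E_i\subset X_0$ be the set of points for which $i$ is an exit time. In case (I), put $\chi_{ij}=1$. In case (II), let $\chi_{ij}$ be the indicator of the points of $X_i$ for which $j$ is an exit time. The window properties give
\[
L_{0,M}1_{[a]}\le\sum_{i,j}L_{j,M}\Big(1_{Y_j}\,L_{i,j}\big(\chi_{ij}\,L_{0,i}1_{[a]\cap E_i}\big)\Big).
\]
By \eqref{eq:exit}, $L_{0,i}1_{[a]\cap E_i}\le CU(a)$. Moreover, $L_{i,j}\chi_{ij}$ is bounded, by (B) in case (I) and by \eqref{eq:exit} and (Fin) in case (II). This proves \eqref{eq:rank}.

Summing \eqref{eq:rank} over $a$ shows that $\sum_aU(a)<\infty$ and that $d(L^M_\om1_{[a]},L^M_\om1)\le2\log(C/c)$ for every $a$. Thus, for a.e.\ $\om\in\Om'$, the measurable quantity $\sup_ad(L^M_\om1_{[a]},L^M_\om1)$ is finite for some $M$. It is therefore bounded, for one value of $M$, on a set of positive measure.
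\end{proof}

\section{Random eigenfunctions, conformal measures and Gibbs measures}

Assume (I) or (II), and let $M,\Delta_0,G_0$ be given by Proposition \ref{prop:rank}. By Egorov's theorem, there are $G\subset G_0$ of positive measure and positive numbers $\delta_k\searrow0$ with
\[
D_k(\om)\le\delta_k,\qquad D_k(\te^M\om)\le\delta_k\qquad(\om\in G,\ k\ge1).
\]
Under (H) we take $\delta_k=br^k$ with constants $b$ and $r<1$. Let $\ell_\om(m,n)$ be the number of times $i\in[m,n)$ with $\te^i\om\in G$.

For fixed $\om$, let $\cC_n$ be the set of functions $L_{m,n}1_{[w]}$, where $m\le n$ and $w$ is a possibly empty word of length at most $n-m$ starting at time $m$. Then $L_{m,n}\cC_m\subset\cC_n$. By \eqref{eq:LY}, every $f\in\cC_n$ satisfies $v_k(f)\le D_k(\te^n\om)$.

\begin{lemma}\label{lem:contr}
There is a non-random, non-increasing function $\eta:\{0,1,\dots\}\to[0,\infty]$ with $\eta(\ell)\to0$ such that, a.s.,
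\[
d(L_{m,n}f,L_{m,n}g)\le\eta(\ell_\om(m,n))\qquad\text{for all }m\le n,\ f,g\in\cC_m .
\]
Under (H), $\eta(\ell)\to0$ exponentially fast.
\end{lemma}

\begin{proof}
We start with two remarks. First, let $\om\in G$, and let $f\ge0$ be non-zero with $v_1(f)\le2\delta_1$ and $L^M_\om f<\infty$. Then $f$ lies between $f_*=\sum_a(\inf_{[a]}f)1_{[a]}$ and $e^{2\delta_1}f_*$. Hence $d(L^M_\om f,L^M_\om1)\le\Delta_0+2\delta_1$. Any two such functions therefore satisfy
\begin{equation}\label{eq:diam}
d(L^M_\om f,L^M_\om g)\le\Delta:=2\Delta_0+4\delta_1 .
\end{equation}
Second,
\begin{equation}\label{eq:sub}
v_k(f-g)\le2v_k(f)+v_k(g)\qquad\text{if }0<g\le f/2 .
\end{equation}
Indeed, on the convex set $\{q\le p-\log2\}$, the partial derivatives of $\log(e^p-e^q)$ have absolute values at most $2$ and $1$.

Put $a_1=2$ and $a_{j+1}=4+2a_j$, and choose $n_j\geq 1$ with $(3+2a_j)\delta_{1+n_j}\le\delta_1$. Under (H), put instead $a_j=2$ and $n_j=n_*$ for all $j$, where $7r^{n_*}\le1$. In both cases,
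\begin{equation}\label{eq:aj}
\delta_k+(3+2a_j)\delta_{k+n_j}\le a_{j+1}\delta_k\quad(k\ge1),\qquad \delta_1+(3+2a_j)\delta_{1+n_j}\le2\delta_1 .
\end{equation}

Suppose that $\ell_\om(m,n)\ge\sum_{j=1}^J(M+n_j)$ with $J\ge1$. Then there are visits $s_1,\dots,s_J$ to $G$ with $s_1\ge m$, $s_{j+1}\ge s_j+M+n_j$ and $s_J+M\le n$. Given $f,g\in\cC_m$, let $g_j=L_{m,s_j+M}\,g$ and $f_1=L_{m,s_1}f$. Define successively
\[
\hat f_j=L_{s_j,s_j+M}f_j,\qquad c_j=\tfrac12\inf(\hat f_j/g_j),\qquad f_j'=\hat f_j-c_jg_j,
\]
and $f_{j+1}=L_{s_j+M,s_{j+1}}f'_j$ for $j<J$.

We claim that $v_1(f_j)\le2\delta_1$ and $v_k(f_j)\le a_j\delta_k$ for all $k$. This holds for $j=1$. If it holds for $j$, then \eqref{eq:diam} gives $d(\hat f_j,g_j)\le\Delta$, so $c_j>0$ and $f'_j>0$. By \eqref{eq:LY}, $v_k(\hat f_j)\le(1+a_j)\delta_k$. Since $v_k(g_j)\le\delta_k$, \eqref{eq:sub} gives $v_k(f'_j)\le(3+2a_j)\delta_k$. The claim for $j+1$ now follows from \eqref{eq:LY} and \eqref{eq:aj}.

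Let $S_j=\sup(\hat f_j/g_j)$ and $\tau=1-e^{-\Delta}/2$. Then $c_j\ge e^{-\Delta}S_j/2$. Hence $f'_j\le\tau S_jg_j$ and $S_{j+1}\le\tau S_j$. It follows that
\[
c_1+\dots+c_J\le\frac{L_{m,n}f}{L_{m,n}g}\le c_1+\dots+c_J+\tau^JS_1 .
\]
Thus $d(L_{m,n}f,L_{m,n}g)\le\tau^JS_1/c_1\le2e^\Delta\tau^J$. Define $\eta(\ell)=2e^\Delta\tau^J$ for the largest $J\ge1$ with $\sum_{j\le J}(M+n_j)\le\ell$, and $\eta(\ell)=\infty$ if there is no such $J$.
\end{proof}

\begin{theorem}\label{theo:rpf}
Assume (I) or (II). Then $\phi$ has an eigentriple $(\la,h,\mu)$, unique up to null sets, and the following holds for a.e.\ $\om$.
\begin{enumerate}
\item The measure $\mu_\om$ is positive on cylinders. The function $h^\om$ is positive, $V_k(\log h^\om)\le D_k(\om)$ for $k\ge1$, and $L_\om h^\om=\la(\om)h^{\te\om}$ everywhere. Under (B), $h^\om$ is bounded.
\item For $0\le m\le n$ and $w\in\cW^m_\om$,
\[
\left\|\log\frac{L^n_\om1_{[w]}}{\La_n(\om)\,\mu_\om[w]\,h^{\te^n\om}}\right\|_\infty\le\eta(\ell_\om(m,n)).
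\]
In particular, $\phi$ satisfies (RPF).
\item For $f\in L^1(\mu_\om)$,
\[
\lim_{n\to\infty}\Big\|\frac{L^n_\om f}{\La_n(\om)}-h^{\te^n\om}\int f\,d\mu_\om\Big\|_{L^1(\mu_{\te^n\om})}=0 .
\]
If also $V_m(f)\to0$, then $L^n_\om f/(\La_n(\om)h^{\te^n\om})\to\int f\,d\mu_\om$ uniformly. This convergence is exponentially fast if (H) holds and $V_m(f)$ decays exponentially.
\item The measure $h^\om d\mu_\om dP$ is $T$-invariant and ergodic. It is relatively exact, that is, the tail $\si$-algebra of $X_\om$ is $\mu_\om$-trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The conformal measure.} For $x\in X_n$, the formula $p^x_{m,n}(f)=L_{m,n}f(x)/L_{m,n}1(x)$ defines a probability measure on $X_m$. Each $p^x_{0,n+1}$ is an average of measures $p^y_{0,n}$. Hence, for $w\in\cW^m_\om$, the number $\inf_xp^x_{0,n}[w]$ increases and $\sup_xp^x_{0,n}[w]$ decreases with $n$. By Lemma \ref{lem:contr}, their quotient is at most $e^{\eta}$, where $\eta=\eta(\ell_\om(m,n))\to0$. So they have a common limit $\mu_0[w]>0$, which is measurable in $\om$, and
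\begin{equation}\label{eq:ratio}
e^{-\eta}\mu_0[w]\le p^x_{0,n}[w]\le e^{\eta}\mu_0[w].
\end{equation}
Since \eqref{eq:ratio} is uniform in $w\in\cW^m_\om$, it can be summed. This gives $\sum_a\mu_0[a]=1$ and $\sum_b\mu_0[wb]=\mu_0[w]$. By Kolmogorov's theorem, $\mu_0=\mu_\om$ extends to a probability measure on $X_\om$.

Let $f\ge0$ have finite images $L_{0,n}f$ and satisfy $v_k(f)\to0$. By \eqref{eq:ratio}, $p^x_{0,n}(f)$ and $\mu_0(f)$ agree up to a factor $e^{\eta+v_m(f)}$. So $\mu_0(f)<\infty$, and $p^x_{0,n}(f)\to\mu_0(f)$ uniformly in $x$. We apply this at time $1$ to the identity
\[
p^x_{0,n}[w]=p^x_{1,n}(L_{0,1}1_{[w]})\big/p^x_{1,n}(L_{0,1}1).
\]
It gives $L^*_\om\mu_{\te\om}=\la(\om)\mu_\om$ with $\la(\om)=\mu_{\te\om}(L_\om1)\in(0,\infty)$.

\emph{The eigenfunction.} The functions $g_n^\om=L_{-n,0}1/\La_n(\te^{-n}\om)$ have $\mu_\om$-integral $1$. By Lemma \ref{lem:contr},
\[
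\|\log(g^\om_{n'}/g^\om_n)\|_\infty\le\eta(\ell_\om(-n,0))\qquad(n'\ge n).
\]
Hence there is a measurable $h>0$ with $\|\log(g^\om_n/h^\om)\|_\infty\to0$. We may pass to the limit in $L_\om g^\om_n=\la(\om)g^{\te\om}_{n+1}$, in $\int g_n^\om d\mu_\om=1$ and in $v_k(g^\om_n)\le D_k(\om)$. Under (B) each $g_n^\om$ is bounded, and so is $h^\om$. This proves existence and (i).

\emph{Convergence.} For $q\ge0$, Lemma \ref{lem:contr} gives $d(L_{0,n}1_{[w]},L_{-q,n}1)\le\eta(\ell_\om(m,n))$. Normalise both functions with respect to $\mu_n$ and let $q\to\infty$ to obtain (ii).

The operator $L^n_\om/\La_n(\om)$ is a contraction from $L^1(\mu_0)$ to $L^1(\mu_n)$, and the indicators of cylinders span a dense subspace. So (ii) implies the first part of (iii). Comparing $f$ with its averages over the cylinders of length $m$, we also get
\[
\Big\|\frac{L^n_\om f}{\La_n(\om)h^{\te^n\om}}-\int f\,d\mu_\om\Big\|_\infty\le(e^\eta-1)\int|f|\,d\mu_\om+e^\eta V_m(f),\qquad\eta=\eta(\ell_\om(m,n)).
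\]
Take $m=\lfloor n/2\rfloor$. Then $\ell_\om(m,n)/n\to P(G)/2$ by the ergodic theorem, which proves the rest of (iii).

Let $E\subset X_0$ be of the form $(T^n_\om)^{-1}E_n$ for every $n$, and let $c=\nu_0(E)$. For $f=1_Eh^\om$ we have $L^n_\om f=\La_n(\om)1_{E_n}h^{\te^n\om}$. The $L^1$-norm in (iii) then equals $2c(1-c)$, so $c\in\{0,1\}$. For the fibres of a $T$-invariant set, $c$ is moreover a $\te$-invariant function, hence constant. This proves (iv).

\emph{Uniqueness.} Let $(\la',h',\mu')$ be another eigentriple. Then
\[
\mu'_0[w]=\mu'_n(L_{0,n}1_{[w]})\big/\mu'_n(L_{0,n}1)
\]
is an average of the numbers $p^x_{0,n}[w]$. So $\mu'=\mu$ and $\la'=\la$. By (iii), the random variable $\|h'^{\,\om}-h^\om\|_{L^1(\mu_\om)}$ tends to $0$ along a.e.\ orbit. By Poincar\'e recurrence, it vanishes a.s.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4.8]{St10} imply (I) and (H). In the notation used there, $D_k(\om)\le r^k\log B_\om$, condition (H$^*$) makes $\phi$ adapted to the two windows, and (S1) implies (B). Condition (S2) is needed only to exclude zero columns. Our $\la$ is $\la e^{P_G(\phi)}$ in that notation, and $h^\om$ is H\"older because $V_k(h^\om)\le\|h^\om\|_\infty D_k(\om)$.
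\end{remark}

We next identify the role of windows of length one. An \emph{invariant Gibbs measure} is an invariant measurable family of probability measures $\nu_\om$ for which there are a random variable $\la>0$, a constant $C$ and a set $\Om_*$ of positive measure such that
\begin{equation}\label{eq:gibbs}
C^{-1}\le\La_n(\om)\,e^{-\phi_n^\om(x)}\,\nu_\om[w]\le C
\end{equation}
for a.e.\ $\om\in\Om_*$, all $n\ge1$ with $\te^n\om\in\Om_*$, all $w\in\cW^n_\om$ and all $x\in[w]$. The necessity argument in the next theorem adapts that of \cite{Sa03}. For sufficiency, compare \cite[Remark 4.6]{St10}.

\begin{theorem}\label{theo:gibbs}
A potential with (W) has an invariant Gibbs measure if and only if
\begin{itemize}
\item[(a)] a.s., $L^n_\om1_{[a]}$ is finite for all $n$ and $a$, and
\item[(b)] it is adapted to a cut window with $N=1$. Such a window means that big images and big preimages hold on a common set of positive measure.
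\end{itemize}
\end{theorem}

\begin{proof}
Assume \eqref{eq:gibbs}. Given $n\geq 1$, choose visits $-p\le0$ and $q\ge n$ to $\Om_*$. Summing \eqref{eq:gibbs} shows that $L_{-p,q}1$ is finite, and hence so is $L_{-p,n}1$. Since $L_{-p,0}1$ is bounded away from zero on $[a]$, we obtain (a).

Now let $\om\in\Om_*$, and let $-p<0<q$ be visits to $\Om_*$. For words $w$ on $[-p,-1]$ and $u$ on $[0,q-1]$ such that $wu$ is a path, \eqref{eq:gibbs} gives
\[
\nu_{-p}[wu]\le C^3\,\nu_{-p}[w]\,\nu_0[u].
\]
Summing over $u$ shows that the successors of any letter of $W_{-1}$ have total $\nu_0$-measure at least $C^{-3}$. Summing over $w$ and using invariance shows that the predecessors of any letter of $W_0$ have total $\nu_{-1}$-measure at least $C^{-3}$. Choose a finite $F$ such that $\nu_0[F]$ and $\nu_{-1}[F]$ exceed $1-C^{-3}$. Then $0$ is an $F$-cut time of every path, and one $F$ serves for a set of $\om$ of positive measure. Finally, \eqref{eq:gibbs} gives $V_1(\phi^{\te^{-1}\om})\le2\log C+D_1(\te^{-1}\om)$. This proves (b).

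Conversely, assume (a) and (b). Let $(F,1,\Om')$ be the window and put $\Om_*=\te\Om'$. For $\om\in\Om_*$ we have $\inf L_{-1,0}1_{[F]}>0$, so (a) implies that all $L^n_\om1$ are finite. For general $\om$, let $p\ge0$ be minimal with $\te^{-p}\om\in\Om_*$, and put $u(\om,x)=\log\inf_{[x_0]}L_{-p,0}1$. This function is finite, depends only on $(\om,x_0)$ and vanishes over $\Om_*$.

The potential $\phi+u-u\circ T$ satisfies (Fin), since $e^{-u}L_{0,n}e^u\le e^{-u}L_{-p,n}1$. It has the same $D_k$ as $\phi$ for $k\ge1$, it is adapted to the window, and it has the same Birkhoff sums between visits to $\Om_*$. We may therefore assume (II) and apply Theorem \ref{theo:rpf}.

Let $\om\in\Om_*$. On each cylinder $[a]$, the function $h^{\te^{-1}\om}$ is constant up to the factor $e^{D_1(\te^{-1}\om)}$. Hence $h^\om$ is bounded above by \eqref{eq:exit}, and it is bounded away from zero because $\inf L_{-1,0}1_{[F]}>0$. Also, $\mu_0(T_{-1}[a])\ge\min_{b\in F\cap W_0}\mu_0[b]>0$ for all $a\in W_{-1}$, and $D_0(\om)<\infty$. Shrink $\Om_*$ so that all these bounds are uniform. Then \eqref{eq:gibbs} for $\nu=h\mu$ follows from
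\[
\La_n(\om)\mu_\om[w]=\int_{T^n_\om[w]}e^{\phi^\om_n(wy)}\,d\mu_{\te^n\om}(y).\qedhere
\]
\end{proof}

\section{Necessity and generic potentials}

Let $\cP_2$ be the set of potentials $\phi(\om,x_0)$ which depend on the first letter only and satisfy (Fin). Let $\cP_1\subset\cP_2$ consist of the summable ones, for which $\sum_ae^{\phi(\om,a)}<\infty$ a.s. All these potentials are regular, with $D_k=0$, and those in $\cP_1$ satisfy (B). For a function $f(\om,a)$ and a finite path $y$, write $f(y)=\sum_if(\te^i\om,y_i)$.

For $\phi,\psi\in\cP_2$, consider the random variables
\[
|\phi(\om,b)-\psi(\om,b)|\,1_{\{b\in W_\om\}},\qquad\sum_{w:\ wb\in\cW^{n+1}_\om}\big|e^{\phi(w)}-e^{\psi(w)}\big|\qquad(n,b\in\bbN).
\]
For $\cP_1$, add $\sum_a|e^{\phi(\om,a)}-e^{\psi(\om,a)}|$ to this list. Enumerate the list as $q_1,q_2,\dots$, identify potentials which agree a.s., and give $\cP_j$ the metric $\sum_i2^{-i}\int\min(1,q_i)\,dP$. This metric is complete. Indeed, a Cauchy sequence has a subsequence which is a.s.\ Cauchy for each $q_i$. By Fatou's lemma, its pointwise limit lies in $\cP_j$ and is its limit in the metric.

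\begin{theorem}\label{theo:main}
Let $(X,T)$ be a topologically mixing random topological Markov chain.
\begin{itemize}
\item[(1)] The following are equivalent: the chain has the delayed b.i.p.-property; every regular potential with (B) satisfies (RPF); every potential in $\cP_1$ satisfies (RPF).
\item[(2)] The following are equivalent: the chain has the cut property; every regular potential with (Fin) satisfies (RPF); every potential in $\cP_2$ satisfies (RPF).
\item[(3)] If $P$ is non-atomic and the property in part $(j)$ fails, $j\in\{1,2\}$, then the potentials which have an eigentriple form a meagre subset of $\cP_j$.
\end{itemize}
\end{theorem}

Sufficiency in (1) and (2) is Theorem \ref{theo:rpf}. For non-atomic $P$, necessity follows from (3) and Baire's theorem. So it remains to prove (3), and necessity when $P$ has an atom. Both proofs use the following two lemmas.

\begin{lemma}\label{lem:bad}
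Suppose that the property in part $(j)$ fails, and let $F$ be finite and $N\ge2$. For a.e.\ $\om$ there is a path $\ga=\ga(\om)$ on $[0,N]$, measurable in $\om$, with $\ga_i\notin F$ for $0<i<N$ and the following property. If $j=1$, then $\ga$ has no $F$-exit time or has no $F$-entrance time. If $j=2$, then $\ga$ has no $F$-cut time.
\end{lemma}

\begin{proof}
For $j=1$, a path without exit times or a path without entrance times exists a.s.\ by assumption. It avoids $F$ as required, since $\ga_i\in F$ would make $i$ an exit time and $i+1$ an entrance time.

For $j=2$, a.s.\ and for every finite $\tilde F$, there is a path on $[0,N]$ without $\tilde F$-cut times. Choose $\tilde F\supset F$ to contain a predecessor of each letter of $F\cap W_i$, for $1\le i\le N$. Then $\ga_i\in F$ would make $i$ an $\tilde F$-cut time.

For measurability, take the first suitable path in a fixed enumeration of $\bbN^{N+1}$.
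\end{proof}

\begin{lemma}\label{lem:pert}
Let $\cU$ be a neighbourhood of $\phi$ in $\cP_j$. There are $k_1\in\bbN$, $\epsilon>0$ and a finite set $F_1$ with the following property. Let $F\supset F_1$, and let $\chi(\om,a)$ be bounded and measurable. Suppose that, outside an event of probability at most $\epsilon$,
\begin{enumerate}
\item $\chi(\te^i\om,a)=0$ for $0\le i\le k_1$ and $a\in F\cap W_i$,
\item $\chi(w)\le0$ for each $w\in\cW^n_\om$, $n\le k_1$, which can be followed by a letter of $F$,
\item $\chi(\om,\cdot)\le0$ if $j=1$.
\end{enumerate}
Then $\phi+t\chi\in\cU$ for all $t\ge0$.
\end{lemma}

\begin{proof}
As $\chi$ is bounded, $\phi+t\chi\in\cP_j$. There are $\epsilon>0$ and finitely many $q_i$, involving only indices $n,b\le k_1$, such that $\psi\in\cU$ whenever $P(q_i>\epsilon)\le2\epsilon$ for each of them. Let $F_1\supset\{1,\dots,k_1\}$.

Where (i)--(iii) hold, each of these $q_i$ either vanishes or is at most a sum of terms $e^{\phi(w)}$. This sum runs over those words or letters $w$ in the definition of $q_i$ which are not contained in $F_1$. It is a tail of an a.s.\ convergent series. So for large $F_1$, it exceeds $\epsilon$ with probability at most $\epsilon$.
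\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (3)]
\emph{Step 1: open sets which exclude eigentriples.} For $k\in\bbN$, choose $n_0=n_0(k)$ so that the event $\{N_{ab}\le n_0\text{ for all }a,b\le k\}$ has probability at least $1-1/k$. On this event let $\Ga_\om=\{a\in W_\om:a\le k\}$, and elsewhere let $\Ga_\om=\emptyset$. We consider only $k$ so large that $\Ga_\om\ne\emptyset$ with positive probability. By construction,
\begin{equation}\label{eq:core}
\text{every }a\in\Ga_m\text{ is joined to every }b\in\Ga_n\text{ if }n-m\ge n_0 .
\end{equation}
For $n\ge n_0$, $a\in\Ga_{-n}$ and $b\in\Ga_n$, let $Q^\phi_{a,b}$ be the probability measure on the paths $y$ on $[-n,n]$ from $a$ to $b$ with weights proportional to $e^{\phi(y)}$. With the convention $\max\emptyset=0$, define
\[
\Phi_n(\phi)=\int\max_{a\in\Ga_{-n},\,b\in\Ga_n}Q^\phi_{a,b}(y_0\in\Ga_0)\,dP,\qquad
O_k=\bigcup_{n\ge n_0}\{\phi\in\cP_j:\Phi_n(\phi)<9/10\}.
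\]
If potentials converge in $\cP_j$, then the numerators and denominators of these finitely many probabilities converge in probability. So $\Phi_n$ is continuous and $O_k$ is open.

Suppose that $\phi$ has an eigentriple. The operator $\la^{-1}L$ is a contraction of $L^1(d\mu_\om dP)$ which fixes $h$. Functions of $(\om,x_0,\dots,x_m)$, $m\in\bbN$, are dense in this space, and the $m$-th power of the operator maps such a function to a function of $(\om,x_0)$. Hence $h$ is a.e.\ a function of $(\om,x_0)$. For a path $y$ on $[-n,n]$, it follows that
\[
\nu_{-n}[y]=h(\te^{-n}\om,y_{-n})\,\La_{2n}(\te^{-n}\om)^{-1}\,e^{\phi(y_{-n},\dots,y_{n-1})}\,\mu_n[y_n].
\]
Thus $Q^\phi_{a,b}$ is the conditional law of $y$ given $y_{-n}=a$ and $y_n=b$. Let $p_k=\int\nu_\om(x_0\notin\Ga_\om)\,dP$. By invariance, $1-p_k\le\Phi_n(\phi)+2p_k$. Since $p_k\to0$, we have $\phi\notin O_k$ for large $k$.

It therefore suffices to prove that each $O_k$ is dense. Fix $k$, a potential $\phi\in\cP_j$ and a neighbourhood $\cU$ of $\phi$. Take $k_1,\epsilon,F_1$ from Lemma \ref{lem:pert}, and let $F=F_1\cup\{1,\dots,k\}$. Choose $N\ge n_0+3$ with $2(k_1+1)/N\le\epsilon$, and let $\ga(\om)$ be given by Lemma \ref{lem:bad}.

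\emph{Step 2: disjoint excursions.} Let $s^-(\om)$ be the largest $s\le0$ such that a letter of $\Ga_s$ is joined to $\ga_0$. Let $s^+(\om)$ be the least $s\ge N$ such that $\ga_N$ is joined to a letter of $\Ga_s$. The time $s^+$ is a.s.\ finite by mixing and ergodicity. To see that $s^-$ is finite, fix a letter $c$. For some $n_c$, the event that $\Ga_\om\ne\emptyset$ and $N_{ac}(\om)\le n_c$ for all $a\le k$ has positive probability. Almost every backward orbit visits this event infinitely often, for each $c$.

Since $\ga_i\notin F$ for $0<i<N$, the definition of $s^\pm$ gives that
\begin{equation}\label{eq:avoid}
\text{every path which contains }\ga\text{ avoids }\Ga_i\text{ for }s^-<i<s^+ .
\end{equation}

Let $J(\om)$ be the integer interval $[s^-,s^++n_0]$, and choose $K$ with $P(\#J\le K)>7/8$. As $P$ is non-atomic, there is a Rokhlin tower with base $B$ and height $H$ whose levels $K,\dots,H-K-1$ have total measure greater than $7/8$. For $\om\in B$, consider the intervals $i+J(\te^i\om)$ with $K\le i<H-K$ and $\#J(\te^i\om)\le K$. Each of them contains its index $i$ and lies in $[0,H)$.

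Select disjoint intervals from this family greedily, in order of decreasing length, breaking ties by $i$. As in Vitali's covering lemma, they cover at least one third as many points as the whole family. Let $S$ be the measurable set of the points $\te^i\om$ with $\om\in B$ and $i$ selected. Along a.e.\ orbit, the intervals attached to the visits to $S$ are disjoint, and
\[
\tfrac14\le\int_S\#J\,dP\le1 .
\]
In particular, $P(S)\le1/N$. Since $N\ge n_0+3$, at least half of the points of $J$ lie strictly between $s^-$ and $s^+$. Hence
\[
E=\{\te^i\om:\ \om\in S,\ s^-(\om)<i<s^+(\om)\}
\]
has measure at least $1/8$.

\emph{Step 3: the perturbation.} Let $n=K+n_0$ and $R=4N(2n+1)+1$. Let $\om\in S$ and $\ga=\ga(\om)$. For $1\le i\le N$, put $\si_i=1$ if $j=2$ and $i$ is an $F$-entrance time of $\ga$, and put $\si_i=0$ otherwise. In both cases, $\si_i=0$ at every $F$-exit time of $\ga$. For $0<i<N$, define
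\[
\chi(\te^i\om,a)=\begin{cases}-1+N(\si_{i+1}-\si_i)&\text{if }a=\ga_i,\\0&\text{if }a\in F,\\-2N&\text{otherwise.}\end{cases}
\]
We call $\ga_0$ at time $0$ and $\ga_N$ at time $N$ \emph{marks}, and put $\chi=R$ on the marks. In all remaining cases, $\chi=0$. Thus $|\chi|\le2N$ off the marks, and
\begin{equation}\label{eq:tel}
\chi(\ga_p,\dots,\ga_{q-1})=-(q-p)+N(\si_q-\si_p)\qquad(1\le p<q\le N).
\end{equation}

We check the hypotheses of Lemma \ref{lem:pert}. One of the times $0,\dots,k_1$ carries a mark with probability at most $2(k_1+1)/N\le\epsilon$. If none does, then either $\chi$ vanishes at all these times, or they all lie strictly between the two marks of one path $\ga$. In the latter case (i) and (iii) are clear. For (ii), let $w$ be followed by a letter of $F$, and consider a maximal segment $\ga_p,\dots,\ga_{q-1}$ of $w$ along $\ga$. It contributes at most $N\si_q$. If the next letter lies in $F$, then $q$ is an exit time and $\si_q=0$. Otherwise the next letter belongs to $w$ and contributes $-2N$. Hence $\chi(w)\le0$. We conclude that $\phi+t\chi\in\cU$ for all $t\ge0$.

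\emph{Step 4: the maximising paths.} We first show that $\ga$ is the unique maximiser of $\chi$ among the paths on $[0,N]$ from $\ga_0$ to $\ga_N$. Let $y$ be another such path, and let $[p,q-1]$ be a maximal interval on which it differs from $\ga$. If $y$ uses a letter outside $F$ there, then its contribution on this interval is at most $-2N$, which is less than \eqref{eq:tel}. Otherwise its contribution is $0$, and $p$ is an exit time and $q$ an entrance time of $\ga$. This is impossible for $j=1$. For $j=2$ it gives $\si_p=0$ and $\si_q=1$, so that \eqref{eq:tel} is positive.

Now let $\om\in E$, $a\in\Ga_{-n}$ and $b\in\Ga_n$. Call a mark \emph{feasible} if it lies on some path on $[-n,n]$ from $a$ to $b$. Every mark is joined to every later mark, by \eqref{eq:core}, the definition of $s^\pm$ and the disjointness of the selected intervals. So some path from $a$ to $b$ contains all feasible marks. By the choice of $R$, every path from $a$ to $b$ which maximises $\chi$ contains all of them.

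Consider the selected path $\ga$ whose interval contains the time $0$. This interval lies in $[-K,K]$, so both marks of $\ga$ are feasible by \eqref{eq:core}. Every maximiser therefore contains both marks, and hence all of $\ga$. By \eqref{eq:avoid}, it avoids $\Ga_0$.

On the paths from $a$ to $b$, the function $\chi$ takes finitely many values and $e^\phi$ is summable. Hence $Q^{\phi+t\chi}_{a,b}$ concentrates on the maximisers as $t\to\infty$. By dominated convergence,
\[
\limsup_{t\to\infty}\Phi_n(\phi+t\chi)\le1-P(E)\le7/8 .
\]
So $\phi+t\chi\in\cU\cap O_k$ for large $t$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{theo:main} when $P$ has an atom]
We may assume that $\Om$ is finite and that $\te$ permutes it cyclically. We regard the pairs $(\om,a)$ as the vertices of a directed graph. Suppose that every potential in $\cP_j$ satisfies (RPF), but that the property in part $(j)$ fails.

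For $M\ge2$, let $Z(a,b)$ be the sum of $e^{\phi(y_1,\dots,y_{M-1})}$ over the paths on $[0,M]$ from $a$ to $b$. By (RPF), for each potential there is $M$ such that
\begin{equation}\label{eq:cross}
Z(a,b)Z(a',b')\le9\,Z(a,b')Z(a',b)\qquad\text{for all }\om,\ a,a'\in W_0,\ b,b'\in W_M .
\end{equation}
For fixed $M$, this is a closed condition on the potential. By Baire's theorem, it holds with one $M$ throughout a neighbourhood $\cU$ of some $\phi$. Take $F_1$ from Lemma \ref{lem:pert}. Let $F\supset F_1$ be finite and contain, for each $\om$, the letters of some path on $[0,M]$. We denote the endpoints of this path by $a',b'$. We shall contradict \eqref{eq:cross} for $\phi+t\chi$ as $t\to\infty$, with $a=\ga_0$ and $b=\ga_M$ for a suitable path $\ga$. In both cases below, $\chi=0$ on $F$, so $Z(a',b')$ stays bounded away from zero.

\emph{The case $j=1$.} Take $\ga$ on $[0,M]$ from Lemma \ref{lem:bad}. Put $\chi=-1$ on the vertices $(\te^i\om,\ga_i)$ with $0<i<M$, put $\chi=0$ on $F$, and put $\chi=-M$ elsewhere. Then $\phi+t\chi\in\cU$, and $Z(\ga_0,\ga_M)\ge ce^{-(M-1)t}$ with $c>0$. If $\ga$ has no exit time, every path from $\ga_0$ to $b'$ has an interior vertex with $\chi=-M$. If $\ga$ has no entrance time, the same holds for every path from $a'$ to $\ga_M$. So the right-hand side of \eqref{eq:cross} is $O(e^{-Mt})$, a contradiction.

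\emph{The case $j=2$.} Call a vertex \emph{outgoing} if it has a successor in $F$, and \emph{incoming} if it has a predecessor in $F$. Since $\cP_1\subset\cP_2$, the first case provides an exit window. After enlarging $F$, we thus have $N_0$ such that every path with $N_0$ vertices contains an outgoing vertex. We claim that there is a path $\ga$ on $[0,M]$ outside $F$, with vertex set $V$, such that $\ga_0$ is outgoing and
\begin{itemize}
\item[$(*)$] if $\ga_{i-1}$ is outgoing, then $\ga_i$ is not incoming and all its predecessors in $V$ are outgoing.
\end{itemize}

By Lemma \ref{lem:bad}, there are arbitrarily long paths $\dots\to z_2\to z_1\to z_0$ outside $F$ without cut times. Pass to a diagonal subsequence along which, for all fixed $i,l$, the truth values of ``$z_l\to z_i$'' and ``$z_l$ is outgoing'' are eventually constant. Given $i$, let $\pi(i)$ be an index $l$ such that eventually $z_l\to z_i$ and $z_l$ is not outgoing, if there is one. Otherwise let $\pi(i)=i+1$. In a sufficiently late member of the subsequence, the vertices with indices $\pi^{M+N_0}(0),\dots,\pi(0),0$ form a path with property $(*)$. A subpath starting at an outgoing vertex proves the claim.

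For $v\in V$, let $\si^+(v)=0$ if $v$ is outgoing, and $\si^+(v)=1$ otherwise. Let $\si^-(v)=1$ if $v$ is incoming or has a predecessor in $V$ which is not outgoing, and $\si^-(v)=0$ otherwise. Then $\si^+(v)\le\si^-(v')$ for every edge $v\to v'$ in $V$. By $(*)$, equality holds along $\ga$. Put $\chi=-1+M(\si^+-\si^-)$ on $V$, put $\chi=0$ on $F$, and put $\chi=-2M$ elsewhere.

A segment in $V$ ending at $v$ contributes at most $M\si^+(v)$. As in Step 3 above, it follows that $\chi(w)\le0$ for every word $w$ which can be followed by a letter of $F$, and that $\chi(w)\le M$ for every word. Hence $\phi+t\chi\in\cU$ and $Z(\ga_0,b')=O(1)$. With $\si=\si^-(\ga_M)$, the path $\ga$ gives $Z(\ga_0,\ga_M)\ge ce^{(M\si-M+1)t}$.

Finally, let $y$ be a path from $a'$ to $\ga_M$, and let $y_q,\dots,y_M$ be its maximal final segment in $V$. The times $q,\dots,M-1$ contribute at most $M(\si-\si^-(y_q))$. If $y_{q-1}\in F$, then $\si^-(y_q)=1$ and the earlier times contribute at most $0$. Otherwise the earlier times contribute at most $M-2M$. In both cases the total is at most $M\si-M$. So $Z(a',\ga_M)=O(e^{(M\si-M)t})$, which contradicts \eqref{eq:cross}.
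\end{proof}

\begin{remark}
In the theorem of \cite{St10} one may omit the lower bound (S2) on $L_\om1$, or the big preimage property, but not both. The first omission is covered by Theorem \ref{theo:rpf}. For the second, let $\phi$ satisfy (B) and be adapted to an exit window $(F,1,\Om')$. For $\om\in\Om'$ we have
\[
\sum_a\sup_{[a]}e^{\phi^\om}\le e^{V_1(\phi^\om)}\,\#F\,\|L_\om1\|_\infty<\infty .
\]
If $\inf L_\om1>0$, some finite set therefore contains a predecessor of every letter, so big preimages hold automatically.

On the other hand, over a non-atomic base, the renewal shift of Example \ref{ex}(a) carries a potential in $\cP_1$ without an eigentriple. Subtracting $\log\sum_ae^{\phi(\om,a)}$ does not affect this, and gives $L_\om1\le1$.
\end{remark}

\begin{remark}
Part (3) of Theorem \ref{theo:main} does need a non-atomic base. Consider the deterministic renewal shift with summable weights $w_k=e^{\phi(k)}$. The entire function $\sum_kw_1\cdots w_kz^k$ equals $1$ at some $z>0$. Up to normalisation, an eigentriple is given by $\la=1/z$, $h(k)=w_1\cdots w_{k-1}z^{k-1}$ and $\mu[k]=\sum_{l\ge k}w_k\cdots w_lz^{l-k+1}$.
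\end{remark}

We conclude with potentials whose first variation may be infinite. These include $\log p^\om_{x_0x_1}$ for a non-negative random matrix $p$ whose positive entries are those of $A_\om$. Say that the chain has a \emph{random Rome} if there is a window $(F,N,\Om')$ such that, for $\om\in\Om'$, every path on $[0,N]$ contains a letter of $F$. The following is a random counterpart of Cyr's theorem \cite{Cy}.

\begin{corollary}
Every potential with (W) and (Fin) satisfies (RPF) if and only if the chain has a random Rome.

If there is no random Rome and $P$ is non-atomic, then there is a non-negative random matrix $p^\om$, positive exactly where $A_\om$ is and with $\sum_{a,b}p^\om_{ab}=1$, for which the equations
\[
(h^\om)^tp^\om=\la(\om)(h^{\te\om})^t,\qquad p^\om\mu^{\te\om}=\la(\om)\mu^\om,\qquad(h^\om)^t\mu^\om=1
\]
have no measurable solution with $\la>0$, $h\ge0$ and probability vectors $\mu^\om$. In particular, this happens for some strictly positive $\bbN\times\bbN$ random matrix.
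\end{corollary}

\begin{proof}
Let $X'$ be the chain whose letter at time $i$ is the pair $(x_i,x_{i+1})$. It is mixing and conjugate to $X$. The conjugacy preserves (Fin), eigentriples and (RPF). Since it replaces $D_k$ by $D_{k+1}$, potentials with (W) on $X$ are regular on $X'$.

Suppose that $(F,N,\Om')$ is a random Rome. For $\om\in\te^{-1}\Om'$, $1\le i\le N+1$ and $b\in F\cap W_i$, choose one admissible pair ending in $b$ and one starting from $b$. The finite set $F'$ of these pairs can be taken constant on a set of positive measure. Whenever $x_i\in F$ for such an $i$, the time $i$ is an $F'$-cut time in $X'$. So $X'$ has the cut property, and Theorem \ref{theo:main}(2) applies.

Conversely, an exit window of $X'$ yields a random Rome of $X$, formed by the first letters of its finitely many pairs. If there is no random Rome, Theorem \ref{theo:main}(1) therefore gives a summable potential $\log p^\om_{x_0x_1}$ which does not satisfy (RPF). On $X$ it satisfies (W) and (Fin). If $P$ is non-atomic, part (3) allows us to choose it without an eigentriple, and we may divide $p^\om$ by the sum of its entries. A solution of the displayed equations would define an eigentriple through $h^\om(x)=h^\om_{x_0}$ and
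\[
\mu_\om[y_0\dots y_n]=\La_n(\om)^{-1}\,p^\om_{y_0y_1}\cdots p^{\te^{n-1}\om}_{y_{n-1}y_n}\,\mu^{\te^n\om}_{y_n}.
\]
The last assertion follows because the full shift on $\bbN$ has no random Rome.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi}
G. Birkhoff, Extensions of Jentzsch's theorem, \emph{Trans. Amer. Math. Soc.} \textbf{85} (1957) 219--227.

\bibitem{BG}
T. Bogensch\"utz and V. M. Gundlach, Ruelle's transfer operator for random subshifts of finite type, \emph{Ergod. Th. Dynam. Sys.} \textbf{15} (1995) 413--447.

\bibitem{Bo}
R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math., Vol. 470 (Springer, Berlin, 1975).

\bibitem{Cy}
V. Cyr, Countable Markov shifts with transient potentials, \emph{Proc. London Math. Soc.} \textbf{103} (2011) 923--949.

\bibitem{DKS}
M. Denker, Y. Kifer and M. Stadlbauer, Thermodynamic formalism for random countable Markov shifts, \emph{Discrete Contin. Dyn. Syst.} \textbf{22} (2008) 131--164.

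\bibitem{Ev}
I. V. Evstigneev, Positive matrix-valued cocycles over dynamical systems, \emph{Uspekhi Mat. Nauk} \textbf{29}, no. 5 (1974) 219--220.

\bibitem{EP}
I. V. Evstigneev and S. A. Pirogov, Stochastic nonlinear Perron--Frobenius theorem, \emph{Positivity} \textbf{14} (2010) 43--57.

\bibitem{Ki}
Y. Kifer, Thermodynamic formalism for random transformations revisited, \emph{Stoch. Dyn.} \textbf{8} (2008) 77--102.

\bibitem{Li}
M. Ligonni\`ere, Ergodic behavior of products of random positive operators, arXiv:2312.12088.

\bibitem{MU01}
R. D. Mauldin and M. Urba\'nski, Gibbs states on the symbolic space over an infinite alphabet, \emph{Israel J. Math.} \textbf{125} (2001) 93--130.

\bibitem{MU15}
V. Mayer and M. Urba\'nski, Countable alphabet random subshifts of finite type with weakly positive transfer operator, \emph{J. Stat. Phys.} \textbf{160} (2015) 1405--1431.

\bibitem{Sa99}
O. Sarig, Thermodynamic formalism for countable Markov shifts, \emph{Ergod. Th. Dynam. Sys.} \textbf{19} (1999) 1565--1593.

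\bibitem{Sa03}
O. Sarig, Existence of Gibbs measures for countable Markov shifts, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003) 1751--1758.

\bibitem{St10}
M. Stadlbauer, On random topological Markov chains with big images and preimages, \emph{Stoch. Dyn.} \textbf{10} (2010) 77--95. Numbering refers to the corrected version, arXiv:0904.4630.

\bibitem{St17}
M. Stadlbauer, Coupling methods for random topological Markov chains, \emph{Ergod. Th. Dynam. Sys.} \textbf{37} (2017) 971--994.

\bibitem{Wa}
P. Walters, Invariant measures and equilibrium states for some mappings which expand distances, \emph{Trans. Amer. Math. Soc.} \textbf{236} (1978) 121--153.

\end{thebibliography}
\end{document}
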